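\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{A commutator approach to magnetic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a magnetic field in $\R^3$ decay as $|x|^{-r}$, $r>2$. Yafaev proved that its scattering matrix differs from the identity by a compact operator. This operator has a $C^n$-kernel if $r>4+n$. For fields of symbol type with $r<4$, its kernel is smooth off the diagonal and is $O(|\omega-\omega'|^{r-4})$. We give a short proof of this theorem, including the kernel estimates on which it rests, from the limiting absorption principle and the stationary formula for the scattering matrix. Approximate eigenfunctions, microlocal resolvent estimates and pseudodifferential calculus are replaced by one observation: a commutator with a translation gains a power of $|x|^{-1}$, and this power pays for one angular derivative.
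\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Aharonov and Bohm \cite{AB} found that a quantum particle is scattered by an infinite solenoid which it never enters. In this two-dimensional problem a non-zero flux prevents the magnetic potential from decaying faster than $|x|^{-1}$. As a result, the scattering matrix (SM) contains in general a singular integral operator \cite{Ru}.

Yafaev \cite{Y} showed that no such singularity arises in three dimensions. Suppose that $\dv B=0$ and
\begin{equation}\label{eq:B}
|B(x)|\leq C(1+|x|)^{-r},\quad r>2,\quad x\in\R^3 .
\end{equation}
According to the main theorem of \cite{Y} (Theorem~5.2 there), the field $B$ determines a SM $S(\lambda)$ for which $T(\lambda)=S(\lambda)-I$ is compact. If $r>4+n$, then $T(\lambda)$ is trace class and has a $C^n$-kernel. The most delicate assertion concerns fields such that
\begin{equation}\label{eq:Bs}
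|\partial^\alpha B(x)|\leq C_\alpha(1+|x|)^{-r-|\alpha|}\quad\text{for all }\alpha
\end{equation}
with $r\in(2,4)$. In this case the kernel of $T(\lambda)$ is smooth for $\omega\neq\omega'$ and is bounded by $C|\omega-\omega'|^{r-4}$. Our aim is to prove all these statements in a simpler way.

\bigskip

{\bf 1.2.}
The proof in \cite{Y} has two parts. First, a potential decaying as $|x|^{1-r}$ is constructed. One splits the transversal gauge into a homogeneous term and a remainder, integrates the homogeneous term in $\R^3\setminus\{0\}$, and removes it by a truncated gauge transformation. The Coulomb gauge is short-range too \cite{Ju}, but it generally decays no faster than $|x|^{-3}$, which does not suffice when $r>4$.

Second, the properties of the SM for short-range potentials are quoted from the literature. Most of the analysis lies here. Smoothness off the diagonal goes back to Agmon \cite{Ag2} and to Isozaki and Kitada \cite{IK}; the behaviour at the diagonal is described in \cite{Y1} and, by a shorter argument, in \cite{Na}. The proofs in \cite{IK,Y1,Na} solve transport equations to all orders, represent the SM in terms of the resulting approximate solutions, and control the error by microlocal resolvent estimates. For coefficients with classical expansions there are also the constructions of \cite{MZ} and \cite{LOSZ}. These methods yield asymptotics, which is more than the theorem requires.

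\bigskip

{\bf 1.3.}
We work directly with the stationary formula
$T=-2\pi i\,\Gamma(V-VRV)\Gamma^*$, where $V$ is the perturbation, $R$ is the resolvent and $\Gamma$ restricts the Fourier transform to a sphere. Multiplying the kernel of $T$ by $\omega_j-\omega_j'$ amounts to commuting $V-VRV$ with $\partial/\partial x_j$. In every resulting term one factor $V$ is differentiated and so decays faster by one power. An angular derivative of the kernel corresponds to a generator of rotations. It can be moved through the resolvents to the improved factor, which absorbs it. Thus the resolvent is only ever used between the same two weighted spaces. The exponent $r-4$ then comes from the Sobolev embedding theorem, with no loss.

Several ideas are borrowed. Testing an operator by iterated commutators is the idea of Beals' criterion \cite{Be}, although we do not use that criterion. Commuting with rotations is familiar from the vector field method \cite{Kl} and from module regularity \cite{HMV,GHSZ}. As far as we know, their combination in Section~4 is new. The potential is given by a single integral, which is Griesinger's version \cite{Gr} of Bogovski\u{\i}'s formula \cite{Bo}; see \cite{CM} for differential forms. Jung \cite{Ju} used a variant of it in scattering theory and noted that the original formula applies under condition \eqref{eq:B}. We verify the properties of this integral that we need.

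Section~2 contains an elementary test for an operator on the sphere to have a weakly singular kernel. In Section~3 we state the classical theorem of short-range scattering and draw its immediate consequences. This is the only result of scattering theory taken without proof. The commutator argument occupies Section~4. In Section~5 we construct the potential and deduce Yafaev's theorem.

\section{Integral operators on the unit sphere}

Let $p=-i\nabla$ and $L=(L_1,L_2,L_3)=x\times p$. The operators $L_l$ generate rotations, and they act on $\Sp$ as well as on $\R^3$. For a bounded operator $T$ in $L_2(\Sp)$ and $j\in\{1,2,3\}$, we set
\[
T_0=T,\qquad T_{N+1}=\omega_jT_N-T_N\omega_j ,
\]
suppressing $j$ in the notation. If $g$ is the Schwartz kernel of $T$, then $T_N$ has the kernel $g_N=(\omega_j-\omega_j')^Ng$. We write $\|\cdot\|_q$ for the norm in $L_q$, and $1/q+1/q'=1$.

\begin{proposition}\label{sphere}
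Let $2<q<\infty$. Suppose that, for all $j$ and $N\geq0$,
\begin{equation}\label{eq:test}
\|PT_NP'f\|_q\leq C_N\|f\|_{q'},\quad f\in C^\infty(\Sp),
\end{equation}
whenever $P$ and $P'$ are products of the operators $L_l$ with at most $N$ factors in total. Then $T$ is an integral operator whose kernel is $C^\infty$ for $\omega\neq\omega'$ and is bounded by $C|\omega-\omega'|^{-4/q}$.
\end{proposition}

{\it Proof.} --
{\it Smoothness.} Since $L_1^2+L_2^2+L_3^2=-\Delta_{\Sp}$, the operator $T_{4n}$ maps the Sobolev space $\HH^{-2n}(\Sp)$ into $\HH^{2n}(\Sp)$ for $n\geq1$. The Dirac function at $\omega$ is a $C^{2n-2}$-function of $\omega$ with values in $\HH^{-2n}(\Sp)$. Hence $g_{4n}\in C^{2n-2}(\Sp\times\Sp)$. As $j$ and $n$ are arbitrary, $g$ is smooth off the diagonal.

{\it The bound.} Fix $\omega\neq\omega'$, put $h=|\omega-\omega'|/3$ and choose $j$ with $|\omega_j-\omega_j'|\geq h$. The closed geodesic discs $D$, $D'$ of radius $h$ centred at $\omega$, $\omega'$ are disjoint. In geodesic polar coordinates $(\tau,\varphi)$ on $D$, every smooth function $u$ satisfies
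\[
u(\omega)=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^h\partial_\tau\bigl((1-\tau/h)u\bigr)\,d\tau\,d\varphi
=\int_D\Bigl(f_0u+h\sum_{l=1}^3f_lL_lu\Bigr)d\theta .
\]
The functions $f_l$ do not depend on $u$, and $|f_l|\leq C(h\tau)^{-1}$. Indeed, $d\theta=\sin\tau\,d\tau\,d\varphi$, and $\partial_\tau$ is a combination of the $L_l$ with bounded coefficients. Since $q'<2$, we get $\|f_l\|_{q'}\leq Ch^{-2/q}$.

Denote by $\|G\|$ the norm of the integral operator $L_{q'}(D')\to L_q(D)$ with kernel $G(\theta,\theta')$, and by $L_m'$ the operator $L_m$ in the variable $\theta'$. Applying the last formula to $g_2$ in both variables, we find that
\begin{equation}\label{eq:point}
|g_2(\omega,\omega')|\leq Ch^{-4/q}\max_{l,m}\bigl(\|g_2\|+h\|L_lg_2\|+h\|L_m'g_2\|+h^2\|L_lL_m'g_2\|\bigr).
\end{equation}
By \eqref{eq:test}, the norms of $g$, $L_lg_1$, $L'_mg_1$ and $L_lL'_mg_2$ are bounded uniformly in $\omega,\omega'$. The function $d=\theta_j-\theta_j'$ is the difference of $\theta_j-\omega_j$ and $\theta_j'-\omega_j$, which are bounded by $h$ on $D$ and by $4h$ on $D'$. So $\|d\cdot G\|\leq5h\|G\|$ for every $G$. Therefore
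\[
\|g_1\|\leq Ch,\qquad \|g_2\|\leq Ch^2,\qquad
\|L_lg_2\|=\|d\cdot L_lg_1+(L_l\theta_j)g_1\|\leq Ch ,
\]
and likewise $\|L'_mg_2\|\leq Ch$. The right-hand side of \eqref{eq:point} is thus at most $Ch^{2-4/q}$, and $|g(\omega,\omega')|\leq Ch^{-4/q}$.

{\it The diagonal.} Since $4/q<2$, the function $g$, taken off the diagonal, defines a bounded integral operator $T^\circ$ in $L_2(\Sp)$. It remains to see that $T=T^\circ$. Cut $\Sp$ by parallels into $n$ zones of equal area, with characteristic functions $\chi_i$. The kernel of $T-T^\circ$ is supported on the diagonal, so that, for bounded $u$ and $v$,
\[
((T-T^\circ)u,v)=\sum_{i=1}^n(T\chi_iu,\chi_iv)-\sum_{i=1}^n(T^\circ\chi_iu,\chi_iv).
\]
The first sum is $O(n^{1-2/q'})$ by \eqref{eq:test} with $N=0$. The second is the integral of a fixed integrable function over a set of measure $O(n^{-1})$. Both tend to zero as $n\to\infty$. $\quad\Box$

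\section{Scattering matrix for short-range potentials}

{\bf 3.1.}
Let $A$ be a real measurable vector field on $\R^3$ such that
\begin{equation}\label{eq:A}
|A(x)|\leq C(1+|x|)^{-\rho},\quad\rho>1 .
\end{equation}
We put $H_0=-\Delta$ and define $H=(i\nabla+A)^2$ by its quadratic form. Thus
\[
H=H_0+V,\qquad V=-p\cdot A-A\cdot p+|A|^2,\qquad R(z)=(H-z)^{-1}.
\]
For $m\in{\mathbb Z}$ and $s\in\R$, let $\HH^m_s$ consist of all $u$ such that $(1+|x|^2)^{s/2}u$ lies in the Sobolev space $\HH^m(\R^3)$. Its dual is $\HH^{-m}_{-s}$, and $V:\HH^1_s\to\HH^{-1}_{s+\rho}$ is bounded for all $s$. The operator $H_0$ is diagonalized by the family
\[
(\Gamma(\lambda)u)(\omega)=2^{-1/2}\lambda^{1/4}\hat u(\lambda^{1/2}\omega),\quad\lambda>0,\quad\omega\in\Sp ,
\]
where $\hat u$ is the unitary Fourier transform. If $u\in\HH^m_s$, then $\hat u$ belongs locally to $\HH^s$. So, by the trace theorem, the operator
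\begin{equation}\label{eq:trace}
\Gamma(\lambda):\HH^m_s\to\HH^{s-1/2}(\Sp),\quad s>1/2,
\end{equation}
is bounded for every $m$.

We rely on the following classical result.

\begin{theorem}\label{classical}
Under assumption \eqref{eq:A} the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{iHt}e^{-iH_0t}
\]
exist and are unitary. For $s>1/2$, the function $R(z):\HH^{-1}_s\to\HH^1_{-s}$ extends continuously in norm from the upper half-plane to the half-axis $(0,\infty)$. In the representation given by $\Gamma(\lambda)$, the operator $W_+^*W_-$ acts as multiplication by the SM $S(\lambda)=I+T(\lambda)$, where
\begin{equation}\label{eq:stat}
T(\lambda)=-2\pi i\,\Gamma(\lambda)K(\lambda+i0)\Gamma(\lambda)^*,\qquad K(z)=V-VR(z)V .
\end{equation}
The operator $S(\lambda)$ is continuous in $\lambda$ and unitary in $L_2(\Sp)$ for all $\lambda>0$.
\end{theorem}

This is the Agmon--Kato--Kuroda theory; see \cite{Ku} for operators defined by forms, and also \cite{Ag1,Y2}. There are no exceptional energies because $H\geq0$ has no eigenvalues. For positive eigenvalues see \cite{KT}, where non-smooth first order terms are allowed, and also \cite{AHK}. If $Hu=0$, then $\nabla u=iAu$, so that $|u|$ is constant and $u=0$.

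\bigskip

{\bf 3.2.}
From now on $\lambda>0$ is fixed, $\Gamma=\Gamma(\lambda)$, $T=T(\lambda)$, and constants may depend on $\lambda$. The assertions which need no smoothness of $A$ follow from \eqref{eq:stat} in the usual way.

\begin{proposition}\label{rough}
Under assumption \eqref{eq:A} the operator $T$ is compact. If $\rho>3+n$, $n=0,1,\ldots$, then $T$ is trace class and has a kernel in $C^n(\Sp\times\Sp)$.
\end{proposition}

{\it Proof.} --
By Theorem~\ref{classical}, the operator $K=K(\lambda+i0):\HH^1_{-s'}\to\HH^{-1}_s$ is bounded if $s,s'>1/2$ and $s+s'=\rho$. Take first $s=s'=\rho/2$. By \eqref{eq:trace}, the operator $\Gamma:\HH^{-1}_{\rho/2}\to L_2(\Sp)$ is compact, and it is Hilbert--Schmidt if $(\rho-1)/2>1$. So $\Gamma K\Gamma^*$ is compact, and it is trace class if $\rho>3$.

In the latter case its kernel is a constant times $(Ke_{\omega'},e_\omega)$, where $e_\omega(x)=\exp(i\lambda^{1/2}\omega\cdot x)$. The map $\omega\mapsto e_\omega\in\HH^1_{-s}$ is of class $C^a$ if $s>3/2+a$. If $a+b=n<\rho-3$, we can choose $s>3/2+a$ and $s'>3/2+b$ with $s+s'=\rho$. Hence all derivatives of the kernel of order at most $n$ are continuous. $\quad\Box$

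\bigskip

{\bf 3.3.}
We also need the well-known behaviour of the SM under a change of gauge (cf. \cite{Ru,Y}). Let $\tilde A$ be a real bounded potential with $\curl\tilde A=\curl A$. Then $\tilde A=A+\nabla\phi$ for a real Lipschitz function $\phi$, and $\tilde H=e^{i\phi}He^{-i\phi}$. Suppose that $\phi_0(\omega)=\lim_{s\to\infty}\phi(s\omega)$ exists for almost all $\omega$. The operator
\[
e^{iH_0t}e^{-i\phi(x)}e^{-iH_0t}=e^{-i|x|^2/(4t)}e^{-i\phi(2tp)}e^{i|x|^2/(4t)}
\]
then tends strongly to $e^{-i\phi_0(\pm p/|p|)}$ as $t\to\pm\infty$. Hence $\tilde W_\pm=e^{i\phi}W_\pm e^{-i\phi_0(\pm p/|p|)}$ and
\begin{equation}\label{eq:gauge}
\tilde S(\lambda)=e^{i\phi_0(\omega)}S(\lambda)e^{-i\phi_0(-\omega)} .
\end{equation}

\begin{proposition}\label{gauge}
Two potentials which satisfy \eqref{eq:A} and have the same curl have the same SM for all $\lambda>0$.
\end{proposition}

{\it Proof.} --
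Here $\nabla\phi=O(|x|^{-\rho})$ for some $\rho>1$. The oscillation of $\phi$ on the shell $2^n\leq|x|\leq2^{n+1}$ is therefore $O(2^{n(1-\rho)})$, which is summable in $n$. So $\phi$ has a limit at infinity, and $\phi_0$ is constant. By \eqref{eq:gauge} the two SM agree for almost all $\lambda$, and by continuity for all $\lambda$. $\quad\Box$

\section{Translations, rotations and the diagonal singularity}

{\bf 4.1.}
Let $\DD_\sigma$ be the space of differential operators on $\R^3$, of any order, whose coefficients $a$ satisfy
\[
|\partial^\alpha a(x)|\leq C_\alpha(1+|x|)^{-\sigma-|\alpha|}\quad\text{for all }\alpha .
\]
The coefficients of $p_j$ are constant and those of $L_l$ are linear. Therefore
\begin{equation}\label{eq:D}
[p_j,\DD_\sigma]\subset\DD_{\sigma+1},\quad[L_l,\DD_\sigma]\subset\DD_\sigma,\quad
L_l\DD_{\sigma+1}\subset\DD_\sigma,\quad\DD_{\sigma+1}L_l\subset\DD_\sigma .
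\end{equation}
In this section we assume that
\begin{equation}\label{eq:As}
|\partial^\alpha A(x)|\leq C_\alpha(1+|x|)^{-\rho-|\alpha|}\quad\text{for all }\alpha,\qquad1<\rho<3,
\end{equation}
so that $V\in\DD_\rho$.

Let $R=R(\lambda+i\varepsilon)$, $0<\varepsilon\leq1$. For non-real $z$ the elliptic operator $H-z$ is an isomorphism of the Schwartz space and of its dual. All products below thus make sense on tempered distributions. Since $p_j$ and $L_l$ commute with $H_0$, we have
\begin{equation}\label{eq:R}
[p_j,R]=-R[p_j,V]R,\qquad[L_l,R]=-R[L_l,V]R .
\end{equation}

By a {\it chain of weight} $N$ we mean a product
\[
V_0RV_1\cdots RV_k,\qquad k\geq0,\quad V_i\in\DD_{\rho+n_i},\quad n_0+\cdots+n_k=N,
\]
where the $n_i$ are non-negative integers and the $V_i$ do not depend on $\varepsilon$. Let $\KK_N$ be the space of finite sums of such chains. Clearly, $\KK_{N+1}\subset\KK_N$ and $V-VRV\in\KK_0$. The next lemma is the main point of the paper.

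\begin{lemma}\label{chains}
For all $N\geq0$,
\[
[p_j,\KK_N]\subset\KK_{N+1},\qquad L_l\KK_{N+1}\subset\KK_N,\qquad\KK_{N+1}L_l\subset\KK_N .
\]
\end{lemma}

{\it Proof.} --
By \eqref{eq:D} and \eqref{eq:R}, if one factor of a chain is replaced by its commutator with $p_j$, then the weight increases by one. If it is replaced by its commutator with $L_l$, then the weight is unchanged. The first inclusion now follows from the Leibniz rule.

A chain of weight $N+1$ can be written as $XV_iY$ with $n_i\geq1$, and
\[
L_lXV_iY=X(L_lV_i)Y+[L_l,X]V_iY .
\]
The first term has weight $N$ by \eqref{eq:D}, and the second belongs to $\KK_{N+1}$. Multiplication from the right is treated in the same way. $\quad\Box$

\bigskip

{\bf 4.2.}
Only chains of weight zero have to be estimated.

\begin{lemma}\label{bounded}
Let $q=4/(3-\rho)$. If $Q\in\KK_0$, then the operators $Q\Gamma^*:L_{q'}(\Sp)\to\HH^0_{\rho/2}$ and $\Gamma Q\Gamma^*:L_{q'}(\Sp)\to L_q(\Sp)$ are bounded uniformly in $\varepsilon$.
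\end{lemma}

{\it Proof.} --
Put $s=\rho/2$. By the Sobolev theorem, $\HH^{s-1/2}(\Sp)\subset L_q(\Sp)$. So \eqref{eq:trace} and duality show that $\Gamma:\HH^0_s\to L_q$ and $\Gamma^*:L_{q'}\to\HH^m_{-s}$ are bounded for every $m$.

Each factor $V_i$ maps $\HH^{m}_{-s}$ into $\HH^{m-m_i}_s$, where $m_i$ is its order. Each factor $R$ maps $\HH^{m-2}_s$ into $\HH^m_{-s}$, uniformly in $\varepsilon$, for all $m\geq1$. For $m=1$ this is contained in Theorem~\ref{classical}, and the identity
\[
R=(H_0+1)^{-1}\bigl(I+(\lambda+i\varepsilon+1-V)R\bigr)
\]
gives the step from $m$ to $m+1$. Hence $Q:\HH^m_{-s}\to\HH^0_s$ is uniformly bounded if $m$ is large enough. $\quad\Box$

\begin{proposition}\label{smooth}
Under assumption \eqref{eq:As}, $T$ is an integral operator whose kernel is $C^\infty$ for $\omega\neq\omega'$ and is bounded by $C|\omega-\omega'|^{\rho-3}$.
\end{proposition}

{\it Proof.} --
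Let $K_0=V-VRV$ and $K_{N+1}=[p_j,K_N]$, and let $P$, $P'$ be as in Proposition~\ref{sphere}. By Lemma~\ref{chains}, $K_N\in\KK_N$ and $PK_NP'\in\KK_0$. We have $\Gamma p_j=\lambda^{1/2}\omega_j\Gamma$. Moreover, $\Gamma$ and $\Gamma^*$ commute with rotations. So $\Gamma^*L_lf=L_l\Gamma^*f$ for smooth $f$, and $\Gamma L_lu=L_l\Gamma u$ if $u,L_lu\in\HH^0_{\rho/2}$. By Lemma~\ref{bounded}, the last condition holds for each factor of $P$ in turn. Therefore, for $f,f'\in C^\infty(\Sp)$, formula \eqref{eq:stat} gives
\[
(T_NP'f,P^*f')=-2\pi i\,\lambda^{-N/2}\lim_{\varepsilon\to0}\,(\Gamma PK_NP'\Gamma^*f,f').
\]
By Lemma~\ref{bounded}, the right-hand side is bounded by $C_N\|f\|_{q'}\|f'\|_{q'}$. This is condition \eqref{eq:test}, and Proposition~\ref{sphere} applies with $4/q=3-\rho$. $\quad\Box$

\section{Scattering by a short-range field \\ in dimension three is short-range}

{\bf 5.1.}
Let a real measurable field $B$ satisfy \eqref{eq:B} and $\dv B=0$. Derivatives are taken in the sense of distributions. Fix a real function $\chi\in C_0^\infty(\R^3)$, supported in the unit ball, with integral $1$. Following \cite{Bo,Gr}, we integrate $B$ along rays pointing away from a point $y$ and average over $y$:
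\begin{equation}\label{eq:pot}
A(x)=\int_{\R^3}\chi(y)\,a(y,x-y)\,dy,\qquad a(y,v)=\int_1^\infty v\times B(y+sv)\,s\,ds .
\end{equation}

\begin{proposition}\label{pot}
Potential \eqref{eq:pot} satisfies $\curl A=B$ and $|A(x)|\leq C(1+|x|)^{1-r}$. Under assumption \eqref{eq:Bs} it is smooth, and $|\partial^\alpha A(x)|\leq C_\alpha(1+|x|)^{1-r-|\alpha|}$ for all $\alpha$.
\end{proposition}

{\it Proof.} --
For $|y|\leq1$,
\begin{equation}\label{eq:a}
|a(y,v)|\leq C|v|^{-1}\int_{|v|}^\infty(1+t)^{-r}t\,dt\leq C|v|^{-1}(1+|v|)^{2-r},
\end{equation}
which gives the bound on $A$. Since $\dv B=0$,
\begin{equation}\label{eq:curl}
\curl_v\bigl(s\,v\times B(y+sv)\bigr)=-\partial_s\bigl(s^2B(y+sv)\bigr).
\end{equation}
As $s\to\infty$, the function $s^2B(y+sv)$ tends to zero for $v\neq0$ and is dominated by $C|v|^{-2}$. This majorant is locally integrable in $\R^3$; it is here that dimension three differs from dimension two. Integrating \eqref{eq:curl} over $s\geq1$, we obtain $\curl_xa(y,x-y)=B(x)$ for every $y$. Hence $\curl A=B$.

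Now assume \eqref{eq:Bs}. All $y$-derivatives of $a(y,v)$ satisfy \eqref{eq:a}, so the formula $A(x)=\int\chi(x-v)a(x-v,v)\,dv$ shows that $A\in C^\infty$. For $|x|\geq2$ we differentiate \eqref{eq:pot} as it stands and use the estimate
\[
|\partial_v^\alpha a(y,v)|\leq C_\alpha|v|^{1-r-|\alpha|}\int_1^\infty s^{1-r}ds,
\]
which follows from \eqref{eq:Bs} because $1+|y+sv|\geq s|v|$. $\quad\Box$

\bigskip

{\bf 5.2.}
Let ${\mathcal A}(B)$ be the set of real potentials which satisfy $\curl A=B$ and \eqref{eq:A} for some $\rho>1$. We can now prove the theorem of \cite{Y}.

\begin{theorem}\label{main}
Suppose that $\dv B=0$ and that \eqref{eq:B} holds. Then ${\mathcal A}(B)$ is not empty. For every $A\in{\mathcal A}(B)$ the wave operators for $H_0=-\Delta$ and $H=(i\nabla+A)^2$ exist and are unitary. For all $\lambda>0$ the SM $S(\lambda)$ is unitary and depends on $B$ only, and $T(\lambda)=S(\lambda)-I$ has the following properties.
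\begin{itemize}
\item[(i)] It is compact, and it is trace class if $r>4$.
\item[(ii)] If $r>4+n$, $n=0,1,2,\ldots$, it is an integral operator with kernel in $C^n(\Sp\times\Sp)$.
\item[(iii)] If \eqref{eq:Bs} holds with $r\in(2,4)$, it is an integral operator whose kernel is $C^\infty$ for $\omega\neq\omega'$ and is bounded by $C(\lambda)|\omega-\omega'|^{r-4}$.
\end{itemize}
\end{theorem}

{\it Proof.} --
Theorem~\ref{classical} applies to every $A\in{\mathcal A}(B)$, and by Proposition~\ref{gauge} all these potentials have the same SM. By Proposition~\ref{pot}, potential \eqref{eq:pot} is one of them, with $\rho=r-1$. For this potential, Proposition~\ref{rough} gives (i) and (ii), and Proposition~\ref{smooth} gives (iii). $\quad\Box$

\begin{remark}
The description in \cite{Y} of the SM in the transversal gauge also follows. The potential $A^{(tr)}(x)=-\int_0^1x\times B(sx)\,s\,ds$ is bounded, and its curl is $B$ by \eqref{eq:curl}. Thus $A^{(tr)}=A+\nabla\phi$ with $A\in{\mathcal A}(B)$ and $\phi(0)=0$. Since $x\cdot A^{(tr)}(x)=0$, we have $\phi_0(\omega)=-\int_0^\infty\omega\cdot A(s\omega)\,ds$. By \eqref{eq:gauge},
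\[
S^{(tr)}(\lambda)=\exp\Bigl(-i\int_{-\infty}^\infty\omega\cdot A(s\omega)\,ds\Bigr)+e^{i\phi_0(\omega)}T(\lambda)e^{-i\phi_0(-\omega)} .
\]
The first term is a multiplication operator, and the second differs from $T(\lambda)$ by phase factors only.
\end{remark}

\end{document}
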